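\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\numberwithin{equation}{subsection}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Cl}{\mathcal C\ell}
\newcommand{\cEnd}{\mathcal End}
\newcommand{\cSym}{\mathcal Sym}
\newcommand{\cIsom}{\mathcal Isom}
\newcommand{\fA}{\mathfrak A_1^{2\text{-\'et}}}
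\newcommand{\fD}{\mathfrak D_2}
\newcommand{\QCoh}{\mathfrak{QCoh}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\PGO}{\mathbf{PGO}}
\newcommand{\bS}{\mathbb S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\iso}{\xrightarrow{\sim}}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\n}{n}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title[Norms and Partial Traces]{Norms, Partial Traces, and the Equivalence $A_1^2\equiv D_2$ over Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We give short proofs of two theorems of Gille, Neher and Ruether: the existence of a norm functor for quasi-coherent modules along a finite locally free morphism, and the resulting equivalence of stacks $A_1^2\equiv D_2$ over an arbitrary scheme. The norm is defined by one family of relations, which makes it universal over every base at once. The equivalence is read off from one linear map, a partial trace. This map supplies the quadratic pair on the norm, computes its Clifford algebra, and shows that the Clifford functor is faithful. The proof uses no theory of algebraic groups and treats all characteristics alike.

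\tableofcontents

\section*{Introduction}
{\renewcommand{\thesubsection}{\Alph{subsection}}
The root system $D_2$ is the orthogonal sum of two copies of $A_1$. Over a field, The Book of Involutions \cite[15.7]{KMRT} turns this observation into an equivalence between two groupoids,
\begin{enumerate}
\item $A_1^2$, formed by the quaternion algebras over quadratic \'etale extensions, and
\item $D_2$, formed by the central simple algebras of degree $4$ with a quadratic pair.
\end{enumerate}
A norm functor leads from the first to the second, and the Clifford algebra leads back.

The norm originates in Riehm's corestriction \cite{Ri}. Knus and Ojanguren \cite{KO} defined it for finite \'etale ring extensions. Ferrand \cite{Fe} reached all finite locally free ring extensions by making it the solution of a universal problem. Its extension to schemes is noted in \cite[\S2.2]{Ba}; see \cite{Ry} for algebraic spaces. Gille, Neher and Ruether \cite{GNR} developed the norm as a morphism of stacks, and used it to prove $A_1^2\equiv D_2$ over any scheme. Auel \cite[3.1]{Au} had treated the case where $2$ is invertible. Our purpose is to reprove both principal results of \cite{GNR} by elementary means.

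Let $p\colon T\to S$ be finite locally free, and let $\n\colon p_*\cO\to\cO$ be its norm map. For quasi-coherent modules $\cM$ on $T$ and $\cE$ on $S$, a \emph{normic law} is a morphism of sheaves of sets $\lambda\colon p_*\cM\to\cE$ on the big fppf site with $\lambda(tm)=\n(t)\lambda(m)$. The following is \cite[Theorem A]{GNR}.

\begin{thm}\label{thmA}
There are a functor $N=N_{T/S}\colon\QCoh(T)\to\QCoh(S)$ and normic laws $\nu\colon p_*\cM\to N(\cM)$ with these properties.
\begin{enumerate}
\item\label{A1} Each normic law $p_*\cM\to\cE$ is $u\circ\nu$ for a unique linear map $u$.
\item\label{A2} For a linear map $\phi$, the map $N(\phi)$ is the only linear one satisfying $N(\phi)\circ\nu=\nu\circ p_*\phi$.
\item\label{A3} For $S'\to S$ and $T'=T\times_SS'$ there is an isomorphism $N_{T'/S'}(\cM|_{T'})\iso N_{T/S}(\cM)|_{S'}$, natural in $\cM$ and compatible with the laws $\nu$. The norms for covers of degree $d$ form a morphism of stacks.
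\item\label{A4} $N(\cO|_T)=\cO$, with $\nu=\n$.
\item\label{A5} The norm of a quasi-coherent algebra is naturally an algebra, for which $\nu$ is multiplicative. It is unital, associative or commutative if the given algebra is, and $N$ preserves homomorphisms.
\end{enumerate}
If $p$ is \'etale of degree $d$, then moreover:
\begin{enumerate}[resume]
\item\label{A6} $N$ preserves locally free modules and finite locally free modules.
\item\label{A7} $N$ preserves Azumaya algebras.
\item\label{A8} Constant rank $r$ for modules, or constant degree $r$ for Azumaya algebras, becomes $r^d$.
\end{enumerate}
\end{thm}

Properties \ref{A1} and \ref{A2} determine $N$, so it is the functor of \cite{Fe} and \cite{GNR}. In those works the norm is built from divided power algebras, and in \cite{GNR} it is globalized by checking the coherence of explicit base change maps. We instead write down a presentation and verify its universal property over all base rings simultaneously. Base change and gluing then follow from uniqueness. This occupies Sections \ref{sec_rings} and \ref{sec_global}.

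Now let $\fA$ be the stack of quaternion algebras over \'etale double covers, and let $\fD$ be the stack of degree $4$ Azumaya algebras with a quadratic pair. The next statement is \cite[Theorem D]{GNR}, where the assertion about the quasi-inverse is made fiber by fiber.

\begin{thm}\label{thmB}
Over any scheme $S$, the norm defines an equivalence of stacks $N\colon\fA\to\fD$. The Clifford algebra defines a quasi-inverse morphism of stacks.
\end{thm}

This is Theorem \ref{thm_equiv}. The proof in \cite[\S5]{GNR} first shows that $(\PGL_2\times\PGL_2)\rtimes\ZZ/2\ZZ\to\PGO_4$ is an isomorphism. That step uses a closed immersion theorem for reductive group schemes, smoothness, the fiberwise criterion, a dimension count and the Dickson invariant. Separate arguments construct the semitrace and identify the quasi-inverse.

Our proof rests on the linear map $\tau\colon N(\cQ)\to\cQ$ which, for a product of two quaternion algebras, is the pair of partial traces
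\[
\tau(x\ot y)=\big(\Trd(y)\,x,\ \Trd(x)\,y\big).
\]
Its restriction to symmetric elements is the semitrace. It is also the canonical map of $N(\cQ)$ to its Clifford algebra, whence $\Cl\circ N\cong\Id$. Finally, $a-\sigma(a)$ can be recovered from $\tau(a)$, and such elements generate $N(\cQ)$, whence $\Cl$ is faithful. The theorem follows formally, and the isomorphism of groups becomes a corollary. Besides descent, the only result we quote for Theorem \ref{thmB} is the description of the Clifford algebra of a split quadratic pair in \ref{sec_clifford}.

Several ingredients are borrowed. Normic laws, their universal problem and the affine case of Theorem \ref{thmA} are Ferrand's, and Lemma \ref{lem_free} is a case of Roby's description of polynomial laws \cite{Ro}. The closest precedent for Section \ref{sec_equiv} is \cite[\S15.B]{KMRT}. There, over a field, the Clifford algebra of the norm is compared with the quaternion algebra through the Lie algebra of elements whose reduced trace lies in the base field. The map $\tau$ is a form of that comparison, and we do not claim it as new. The matrix model for the Clifford algebra of the determinant is classical, see \cite[Ch.~V]{Kn}, and it also appears in \cite[5.18]{GNR}. What we contribute is the shorter route: one map does all three jobs, and faithfulness replaces the determination of $\PGO_4$.

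Section \ref{sec_prelim} fixes conventions. Section \ref{sec_cohom} deduces the description of the norm by the Segre homomorphism, \cite[Theorem B]{GNR}; it is not needed later. The results of \cite{GNR} on Rost's norm and on Brauer classes are not revisited.
}

\section{Preliminaries}\label{sec_prelim}

\subsection{Flat Sites}
Sheaves are taken on the big fppf site of the base scheme, with structure sheaf $\cO$, and ``locally'' refers to this topology. A formula involving sections is asserted over every scheme on which the sections are defined. Morphisms of sheaves may be specified on affine schemes alone. Pullback is restriction.

A quasi-coherent module on $\Spec R$ is a functor $A\mapsto M\ot_RA$ on $R$-algebras. If $p\colon T\to S$ is finite locally free, then $p_*\cM(X)=\cM(T\times_SX)$. Thus $p_*$ preserves quasi-coherence and commutes with restriction. The norm $\n(t)$ of $t\in p_*\cO$ is the determinant of multiplication by $t$. An Azumaya algebra is an algebra that is locally a matrix algebra of positive size, and a quaternion algebra is one of degree $2$. A general reference is \cite{CF}.

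\begin{defn}\label{def_univ}
A normic law $\nu\colon p_*\cM\to\cN$ is \emph{universal} if the following holds for every $S$-scheme $X$ and every quasi-coherent module $\cE$ on $X$: each normic law $(p_*\cM)|_X\to\cE$ is $u\circ\nu|_X$ for a unique linear map $u\colon\cN|_X\to\cE$.
\end{defn}

By definition, the restriction of a universal law is universal. Since unique local solutions glue, it suffices to test universality on affine $X$ mapping into a member of a given open cover of $S$.

\subsection{Quadratic Pairs}\label{sec_pairs}
A \emph{quadratic triple} $(\cA,\sigma,f)$ consists of an Azumaya algebra, an involution which is locally adjoint to a regular symmetric bilinear form, and a \emph{semitrace}. The last is a linear form $f$ on $\cSym=\Ker(\Id-\sigma)$ with $f(a+\sigma(a))=\Trd(a)$. We often denote the triple by $\cA$.

Let $\cV$ be free of finite rank, with a regular symmetric form $b$ and adjoint involution $\sigma$. Following \cite[\S5]{KMRT}, we use the isomorphism
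\[
\varphi\colon\cV\ot\cV\iso\cEnd(\cV),\qquad\varphi(v\ot w)(z)=v\,b(w,z).
\]
It satisfies $\sigma\varphi(v\ot w)=\varphi(w\ot v)$ and $\Trd\varphi(v\ot w)=b(v,w)$. A basis of $\cV$ shows that $\cSym$ is spanned by the elements $\varphi(v\ot v)$. Hence a linear form $f$ on $\cSym$ is determined by the quadratic form
\[
q(v)=f(\varphi(v\ot v)).
\]
Polarizing, we see that $f$ is a semitrace exactly when $q$ has polar form $b$. In that case the triple is called \emph{adjoint} to $q$. The next lemma is standard.

\begin{lem}\label{lem_local}
Every quadratic triple of degree $4$ is locally isomorphic to the triple adjoint to the form $\det$ on $\Mat_2(\cO)$.
\end{lem}
\begin{proof}
Locally the triple is adjoint to a quadratic form $q$ of rank $4$ with regular polar form $b$. As $\det$ is a sum of two hyperbolic planes, it is enough to split off a hyperbolic plane locally from any such form of rank at least $2$.

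The form $q$ is nonzero over each residue field, because $b$ is. So near a given point there is a basis with $q(e_1)$ a unit. Adjoining a root $x$ of the polynomial $q(xe_1+e_2)$ is a free extension of rank $2$. Over it, $v=xe_1+e_2$ is isotropic and belongs to a basis. By regularity there is $w$ with $b(v,w)=1$. Then $v$ and $w-q(w)v$ span a hyperbolic plane, whose orthogonal complement is again regular.
\end{proof}

\subsection{Clifford Algebras}\label{sec_clifford}
The Clifford algebra $\Cl(\cA)$ of a quadratic triple of even degree is defined in \cite[4.2.0.13]{CF}, following \cite[8.7]{KMRT}, as a quotient of the tensor algebra of the module $\cA$. It therefore comes with a linear map $c\colon\cA\to\Cl(\cA)$ whose image generates it. The construction commutes with restriction, and an isomorphism of triples $\alpha$ induces an isomorphism $\Cl(\alpha)$ with $\Cl(\alpha)\circ c=c\circ\alpha$.

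We need one fact, \cite[4.2.0.14]{CF} (over fields, \cite[8.8]{KMRT}). If $\cA$ is adjoint to $(\cV,q)$, then $\Cl(\cA)$ is the even Clifford algebra $\Cl_0(\cV,q)$, with
\begin{equation}\label{eq_c}
c(\varphi(v\ot w))=v\cdot w .
\end{equation}

\section{The Norm over Rings}\label{sec_rings}
Let $R$ be a commutative ring, and write $M_A=M\ot_RA$. Given an $R$-algebra $P$ and a $P$-module $E$, a \emph{law over $P$} from $M$ to $E$ is a family of maps $M_A\to E\ot_PA$, natural in the commutative $P$-algebra $A$. Equivalently, it is a morphism of the associated sheaves of sets over $\Spec P$.

Fix $d\geq0$ and a free $R$-module $L$ with basis $(e_i)_{i\in I}$. Let $D$ be the free module on symbols $e^{[\alpha]}$, one for each finitely supported multi-index $\alpha$ on $I$ with $|\alpha|=d$. Define a law from $L$ to $D$ by
\[
\gamma\Big(\sum_ia_ie_i\Big)=\sum_{|\alpha|=d}a^\alpha e^{[\alpha]}.
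\]

\begin{lem}\label{lem_free}
Every law $\mu$ over $P$ from $L$ to $E$ with $\mu(ay)=a^d\mu(y)$ is $u\circ\gamma$ for a unique $P$-linear map $u\colon D_P\to E$.
\end{lem}
\begin{proof}
For finite $J\subseteq I$, evaluate $\mu$ on $\sum_{i\in J}x_ie_i$ over the polynomial ring $P[x_i:i\in J]$. The result is a polynomial with coefficients in $E$. Scaling by a further indeterminate shows that it is homogeneous of degree $d$. Setting variables equal to zero shows that its coefficient of $x^\alpha$ is the same for all $J$ containing the support of $\alpha$. We are forced to take this coefficient as $u(e^{[\alpha]})$. Specializing the $x_i$ then gives $\mu=u\circ\gamma$.
\end{proof}

\begin{prop}\label{prop_affine}
Let $R'$ be a commutative $R$-algebra which is free of rank $d$. Every $R'$-module $M$ admits a universal normic law.
\end{prop}
\begin{proof}
Choose a surjection $\pi\colon L\to M$ from a free $R'$-module, and let $K$ be its kernel. Since $L$ is also free over $R$, we have $D$ and $\gamma$ as above. For $t\in R'_A$, $y\in L_A$ and $k\in K_A$, put
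\[
\rho(t,y,k)=\gamma(ty+k)-\n(t)\gamma(y)\in D_A ,
\]
where $k$ also denotes its image in $L_A$. When $A=R[x_1,\dots,x_s]$, this is a polynomial with coefficients in $D$. Let $U\subseteq D$ be spanned by the coefficients of all these polynomials, for all $s$, and set
\[
N(M)=D/U .
\]

A triple $(t,y,k)$ over an arbitrary $A$ involves finitely many elements of $A$, so it is the image of a triple over some $R[x_1,\dots,x_s]$. Therefore $\rho(t,y,k)$ always vanishes in $N(M)_A$. The case $t=1$ says that $\gamma$ induces a map $\nu$ from $M_A=\operatorname{Coker}(K_A\to L_A)$ to $N(M)_A$. The case $k=0$ says that the law $\nu$ is normic.

Let $\lambda$ be a normic law from $M$ to $E$ over any $R$-algebra $P$. Scalars have norm $\n(a)=a^d$, so Lemma \ref{lem_free} gives a unique linear $u\colon D_P\to E$ with $\lambda\circ\pi=u\circ\gamma$. Over every $P$-algebra,
\[
u(\rho(t,y,k))=\lambda(t\pi(y))-\n(t)\lambda(\pi(y))=0 .
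\]
Apply this to the images in $P[x_1,\dots,x_s]$ of triples over $R[x_1,\dots,x_s]$, and compare coefficients. We find that $u$ kills the image of $U$, so it factors through $N(M)_P$. As $\pi$ is surjective over every $A$, the resulting map carries $\nu$ to $\lambda$. It is unique because $u$ is.
\end{proof}

\section{Globalizing the Norm}\label{sec_global}
In this section we prove Theorem \ref{thmA}.

\subsection{The Norm of Modules}\label{sec_modules}
Cover $S$ by affine opens on which $p_*\cO$ is free. On each of them, Proposition \ref{prop_affine} provides a universal law. Two of these remain universal on the overlap of their domains, so there is a unique isomorphism between them. Uniqueness also gives the cocycle condition. They therefore glue to a universal law $\nu\colon p_*\cM\to N(\cM)$, which proves \ref{A1}.

If $\phi$ is linear, then $\nu\circ p_*\phi$ is normic. We take \ref{A2} as the definition of $N(\phi)$, and $N$ is a functor by uniqueness.

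In \ref{A3}, both sides carry a universal law on $(p_*\cM)|_{S'}$. So there is exactly one isomorphism compatible with $\nu$, and it is natural in $\cM$. Next consider the stack of pairs $(T\to X,\cM)$, with $T\to X$ finite locally free of degree $d$. An arrow $(T'\to X',\cM')\to(T\to X,\cM)$ is a cartesian square together with an isomorphism $\cM'\iso\cM|_{T'}$. It identifies the normic laws of $\cM'$ with those of $\cM$ over $X'$. Hence it induces a unique isomorphism $N(\cM')\iso N(\cM)|_{X'}$ compatible with $\nu$. By uniqueness these isomorphisms respect identities and composition, so they define a morphism to the stack of quasi-coherent modules.

A normic law $\lambda$ on $p_*\cO$ satisfies $\lambda(t)=\n(t)\lambda(1)$, and $\n(1)=1$. This proves \ref{A4}.

\begin{lem}\label{lem_multi}
Let $\cM_1,\dots,\cM_k$ be quasi-coherent on $T$, and let $\cE$ be quasi-coherent on $S$.
\begin{enumerate}
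\item\label{multi1} A multilinear map $N(\cM_1)\times\dots\times N(\cM_k)\to\cE$ is determined by its values on the tuples $(\nu m_1,\dots,\nu m_k)$.
\item\label{multi2} If $\lambda\colon p_*\cM_1\times p_*\cM_2\to\cE$ is normic in each variable, there is a bilinear map $\mu$ with $\mu(\nu m_1,\nu m_2)=\lambda(m_1,m_2)$.
\end{enumerate}
\end{lem}
\begin{proof}
\ref{multi1}: Fix all arguments but one, as sections over some $X$. By universality over $X$, the resulting linear map is determined by its composite with $\nu$. Apply this to each argument in turn.

\ref{multi2}: By \ref{multi1} we may assume that $S$ is affine. For $m_1\in p_*\cM_1(X)$, universality gives a linear map $u_{m_1}\colon N(\cM_2)|_X\to\cE|_X$ with $u_{m_1}(\nu m_2)=\lambda(m_1,m_2)$. By uniqueness, $u_{m_1}$ commutes with restriction and $u_{tm_1}=\n(t)u_{m_1}$.

Thus, for a global section $z$ of $N(\cM_2)$, the rule $m_1\mapsto u_{m_1}(z)$ is a normic law. It equals $w_z\circ\nu$ for a unique linear $w_z\colon N(\cM_1)\to\cE$, and $w_z$ depends linearly on $z$. Since $S$ is affine, there is a bilinear map of sheaves $\mu$ with $\mu(-,z)=w_z$ for all global $z$. The linear maps $\mu(\nu m_1,-)$ and $u_{m_1}$ agree on these $z$, which generate $N(\cM_2)$. So they are equal.
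\end{proof}

\subsection{The Norm of Algebras}
For a quasi-coherent algebra $\cB$ on $T$, apply Lemma \ref{lem_multi} to $\lambda(b_1,b_2)=\nu(b_1b_2)$. We obtain a unique product on $N(\cB)$ for which $\nu$ is multiplicative. Associativity, commutativity and the unit property of $\nu(1)$ are multilinear identities. Each holds on values of $\nu$ when it holds in $\cB$, and then holds everywhere by Lemma \ref{lem_multi}\ref{multi1}. For the same reason, the maps induced in \ref{sec_modules} by algebra homomorphisms, or by arrows between pairs $(T\to X,\cB)$, are algebra homomorphisms. This proves \ref{A5}.

\begin{lem}\label{lem_split}
Let $T$ be a disjoint union of $d$ copies of $S$, so that $p_*\cM=\cM_1\times\dots\times\cM_d$. Then
\[
N(\cM)=\cM_1\ot\dots\ot\cM_d,\qquad\nu(m_1,\dots,m_d)=m_1\ot\dots\ot m_d .
\]
For algebras, the product is the usual one on a tensor product.
\end{lem}
\begin{proof}
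Here $\n(t_1,\dots,t_d)=t_1\cdots t_d$, so normic means homogeneous of degree one in each variable. A law $\lambda$ which is homogeneous of degree one is linear. Indeed, for indeterminates $x,y$, the polynomial $\lambda(xm+ym')$ is homogeneous of degree one. Evaluating at $(1,0)$ and $(0,1)$ shows that it is $x\lambda(m)+y\lambda(m')$, and we may put $x=y=1$. So over any base the normic laws are the multilinear maps. The usual product makes $\nu$ multiplicative, which gives the last claim.
\end{proof}

\subsection{\'Etale Covers}
Properties \ref{A6}--\ref{A8} are local on $S$, and a finite \'etale cover is locally split. By \ref{A3} we may assume that we are in the situation of Lemma \ref{lem_split}. Localizing further, we may assume that the $d$ factors are all free modules, or all matrix algebras. Their tensor product is then of the same kind, and ranks and degrees multiply. Theorem \ref{thmA} is proved. \qed

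\section{Cohomological Description}\label{sec_cohom}
Pairs $(T\to S,\cM)$, with $T\to S$ \'etale of degree $d$ and $\cM$ locally free of rank $r$, are the twisted forms of the split pair. The automorphism group of that pair is $\GL_r^d\rtimes\bS_d$. The \emph{Segre homomorphism} from this group to $\GL_{r^d}$ is the action
\[
(g_1,\dots,g_d;\pi)\colon\ m_1\ot\dots\ot m_d\longmapsto g_1m_{\pi^{-1}(1)}\ot\dots\ot g_dm_{\pi^{-1}(d)}
\]
on $(\cO^r)^{\ot d}$. The same formula on $\Mat_r(\cO)^{\ot d}$ defines $\PGL_r^d\rtimes\bS_d\to\PGL_{r^d}$.

\begin{cor}
The maps
\begin{align*}
H^1(S,\GL_r^d\rtimes\bS_d)&\to H^1(S,\GL_{r^d}),\\
H^1(S,\PGL_r^d\rtimes\bS_d)&\to H^1(S,\PGL_{r^d})
\end{align*}
given by the norm of modules and of Azumaya algebras are induced by the Segre homomorphisms.
\end{cor}
\begin{proof}
By Lemma \ref{lem_split}, $N$ acts on automorphisms of the split pair $x_0$ through the Segre homomorphism. For any pair $x$, the map $\cIsom(x_0,x)\to\cIsom(Nx_0,Nx)$ is equivariant along this homomorphism. So the second torsor is the pushforward of the first.
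\end{proof}

\section{The Equivalence $A_1^2\equiv D_2$}\label{sec_equiv}

\subsection{The Partial Trace}
Put $\cH=\Mat_2(\cO)$ and $\cQ_0=\cH\times\cH$. An object of $\fA$ over $X$ is an \'etale double cover $p\colon T\to X$ with a quaternion algebra $\cB$ on $T$. The $\cO$-algebra $\cQ=p_*\cB$ is locally isomorphic to $\cQ_0$, and its center is $\cZ=p_*\cO$. Conversely, an algebra locally isomorphic to $\cQ_0$ is a quaternion algebra over its center, which is quadratic \'etale. Taking the spectrum of the center, we may thus identify $\fA$ with the stack of twisted forms of the $\cO$-algebra $\cQ_0$. We write $N(\cQ)$ for $N_{T/X}(\cB)$, an Azumaya algebra of degree $4$.

Let $\iota$ be the conjugation of $\cZ$, so that $\iota(z)z=\n(z)$. Let $\Trd\colon\cQ\to\cZ$ be the reduced trace, and put $\bar a=\Trd(a)-a$. The map $a\mapsto\iota(\Trd(a))\,a$ is a normic law from $\cQ$ to itself. Hence there are unique $\cO$-linear maps $\tau\colon N(\cQ)\to\cQ$ and $\sigma\colon N(\cQ)\to N(\cQ)$ with
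\begin{equation}\label{eq_tau}
\tau(\nu a)=\iota(\Trd(a))\,a,\qquad\sigma(\nu a)=\nu(\bar a).
\end{equation}
We call $\tau$ the \emph{partial trace}. By uniqueness, $\tau$ and $\sigma$ commute with restriction and with isomorphisms in $\fA$.

\subsection{The Split Object}\label{sec_splitobj}
Write $\tr$ for the trace of $\cH$ and $\cH^0$ for its kernel. By Lemma \ref{lem_split}, $\cA_0=N(\cQ_0)$ is $\cH\ot\cH$, and \eqref{eq_tau} reads
\[
\tau(x\ot y)=\big(\tr(y)x,\ \tr(x)y\big),\qquad\sigma(x\ot y)=\bar x\ot\bar y .
\]
Let $\cV$ be the module $\cH$ with the quadratic form $\det(v)=v\bar v=\bar vv$. Its polar form $b(v,w)=\tr(\bar vw)$ is regular. We identify the algebras $\cA_0$ and $\cEnd(\cV)$ by
\[
(x\ot y)(z)=xz\bar y .
\]
Then $\Trd(x\ot y)=\tr(x)\tr(y)$. Moreover $b(xv\bar y,w)=b(v,\bar xwy)$, so $\sigma$ is the adjoint involution of $b$. Let $\varphi$ be as in \ref{sec_pairs}, and define a linear map
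\[
\delta\colon\cQ_0\to\cA_0,\qquad\delta(x,y)=x\ot1-1\ot\bar y .
\]
The following lemma contains the computations on which the equivalence rests.

\begin{lem}\label{lem_key}
For $v,w\in\cV$ and $a\in\cA_0$ we have:
\begin{enumerate}
\item\label{key1} $\tau(\varphi(v\ot w))=(v\bar w,\ \bar vw)$.
\item\label{key2} $a-\sigma(a)=\delta(\tau(a))$.
\item\label{key3} The kernel of $\tau$ is $\cH^0\ot\cH^0$. The image of $\tau$ generates the algebra $\cQ_0$, and the image of $\delta\circ\tau$ generates the algebra $\cA_0$.
\end{enumerate}
\end{lem}
\begin{proof}
\ref{key1}: Write $\tau=(\tau_1,\tau_2)$. For $h\in\cH$, a check on pure tensors gives
\[
\tr(h\,\tau_1(a))=\Trd((h\ot1)a),\qquad\tr(h\,\tau_2(a))=\Trd((1\ot h)a).
\]
Take $a=\varphi(v\ot w)$. Since $\Trd(g\circ a)=b(w,gv)$ for every endomorphism $g$, the right hand sides are
\[
b(w,hv)=\tr(h\,v\bar w),\qquad b(w,v\bar h)=\tr(h\,\bar vw).
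\]
The claim follows because the trace form of $\cH$ is regular.

\ref{key2}: We compute
\[
\delta\tau(x\ot y)=x\ot(y+\bar y)-(x+\bar x)\ot\bar y=x\ot y-\bar x\ot\bar y .
\]

\ref{key3}: Let $e=e_{11}$, so that $\cH=\cO e\oplus\cH^0$. For $s\in\cO$, $x,y\in\cH^0$ and $z\in\cH^0\ot\cH^0$,
\[
\tau(s\,e\ot e+x\ot e+e\ot y+z)=(se+x,\ se+y).
\]
This gives the kernel. It also shows that the image of $\tau$ contains $(x,0)$ and $(0,y)$, which $\delta$ sends to $x\ot1$ and $1\ot y$. Finally, the matrix units $e_{12},e_{21}\in\cH^0$ and their two products span $\cH$, which proves both statements about generation.
\end{proof}

\begin{prop}\label{prop_pair}
For $\cQ\in\fA$, the map $\tau$ sends the symmetric elements of $N(\cQ)$ into $\cO\subseteq\cQ$. With $f=\tau|_{\cSym}$, the triple $(N(\cQ),\sigma,f)$ is a quadratic triple. For $\cQ=\cQ_0$ it is adjoint to $\det$.
\end{prop}
\begin{proof}
The claims are local, so let $\cQ=\cQ_0$. By Lemma \ref{lem_key}\ref{key1}, $\tau(\varphi(v\ot v))$ is the scalar $\det(v)$. Now apply \ref{sec_pairs}.
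\end{proof}

We have obtained a morphism of stacks $N\colon\fA\to\fD$. It is the morphism of \cite{GNR}. The involution there is $\sigma$, and the semitrace is specified in \cite[5.11]{GNR} by its vanishing on the norm of the skew elements of $\cQ$. Locally this norm is $\cH^0\ot\cH^0=\Ker\tau$, on which $f$ does vanish. No other semitrace $f'$ does so. Indeed, $s_0=e\ot e+\sigma(e\ot e)$ has $f(s_0)=f'(s_0)=1$, and $s-f(s)s_0\in\Ker\tau$ for every symmetric $s$.

\begin{prop}\label{prop_eta}
For $\cQ\in\fA$ there is a unique algebra isomorphism
\[
\eta_\cQ\colon\Cl(N(\cQ))\iso\cQ\quad\text{with}\quad\eta_\cQ\circ c=\tau .
\]
It is natural in $\cQ$ and commutes with restriction.
\end{prop}
\begin{proof}
The image of $c$ generates the Clifford algebra. This gives uniqueness, and with it naturality. It also reduces existence to the case $\cQ=\cQ_0$, where the Clifford algebra is $\Cl_0(\cV,\det)$.

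The matrix $\left(\begin{smallmatrix}0&v\\ \bar v&0\end{smallmatrix}\right)\in\Mat_2(\cH)$ is linear in $v$ and has square $\det(v)$. So it defines a representation of the full Clifford algebra of $\det$. Its even part is a homomorphism
\[
\eta\colon\Cl_0(\cV,\det)\to\cQ_0,\qquad v\cdot w\mapsto(v\bar w,\ \bar vw).
\]
By \eqref{eq_c} and Lemma \ref{lem_key}\ref{key1} we have $\eta\circ c=\tau$, so $\eta$ is surjective by Lemma \ref{lem_key}\ref{key3}. Its source is spanned by the $8$ ordered even monomials in a basis of $\cV$, and its target is free of rank $8$. Thus $\eta$ is an isomorphism.
\end{proof}

\begin{thm}\label{thm_equiv}
The Clifford algebra defines a morphism of stacks $\Cl\colon\fD\to\fA$, and $N$ and $\Cl$ are quasi-inverse equivalences.
\end{thm}
\begin{proof}
By Lemma \ref{lem_local} and Proposition \ref{prop_pair}, each $\cA\in\fD$ is locally isomorphic to $\cA_0=N(\cQ_0)$. By Proposition \ref{prop_eta}, $\Cl(\cA)$ is then locally isomorphic to $\cQ_0$. So $\Cl$ takes values in $\fA$, and $\eta$ is an isomorphism $\Cl\circ N\iso\Id$.

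\emph{The functor $\Cl$ is faithful.} All arrows in a fiber are invertible, and equality of arrows is local. So it suffices to show that an automorphism $\alpha$ of the triple $\cA_0$ with $\Cl(\alpha)=\Id$ is the identity. We have $c\circ\alpha=c$, and applying $\eta$ gives $\tau\circ\alpha=\tau$. Since $\alpha$ commutes with $\sigma$, Lemma \ref{lem_key}\ref{key2} yields
\[
\alpha(\delta\tau(a))=\alpha(a)-\sigma(\alpha(a))=\delta\tau(\alpha(a))=\delta\tau(a).
\]
The elements $\delta\tau(a)$ generate $\cA_0$, so $\alpha=\Id$.

\emph{The functor $\Cl$ is full.} Let $\beta\colon\Cl(\cA)\iso\Cl(\cA')$ be given. By faithfulness, local preimages of $\beta$ agree on overlaps and glue. We may therefore assume that $\cA=\cA'=\cA_0$. Put $\beta_0=\eta\beta\eta^{-1}$, an automorphism of $\cQ_0$. Naturality of $\eta$ gives $\Cl(N(\beta_0))=\eta^{-1}\beta_0\eta=\beta$.

Consequently, for each $\cA\in\fD$ there is a unique isomorphism $\varepsilon_\cA\colon N(\Cl(\cA))\iso\cA$ with $\Cl(\varepsilon_\cA)=\eta_{\Cl(\cA)}$. By faithfulness, $\varepsilon$ is natural and commutes with restriction, because $\eta$ has these properties. Thus $N\circ\Cl\cong\Id$ as well.
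\end{proof}

We finish with the further equivalences listed in \cite[5.13]{GNR}. Let $\PGO_4$ be the automorphism sheaf of the split triple $\cA_0$.

\begin{cor}
The norm induces an isomorphism
\[
(\PGL_2\times\PGL_2)\rtimes\ZZ/2\ZZ\iso\PGO_4 .
\]
The stacks $\fA$ and $\fD$ are equivalent to the stack of torsors under either group. They are also equivalent to the stack of adjoint semisimple group schemes of type $A_1\times A_1$, and to that of type $D_2$.
\end{cor}
\begin{proof}
An automorphism of $\cQ_0$ locally fixes or exchanges the two factors. So the group on the left is the automorphism sheaf of $\cQ_0$, and the isomorphism expresses that $N$ is fully faithful.

A stack whose objects are all locally isomorphic to one global object is equivalent to the stack of torsors under the automorphism sheaf of that object \cite[III.2.5.1]{Gi}. This applies to $\fA$ and to $\fD$.

The types $A_1\times A_1$ and $D_2$ have the same root system, whose split adjoint group is $G=\PGL_2\times\PGL_2$. The adjoint group schemes of this type are the twisted forms of $G$. The automorphism sheaf of $G$ is the semidirect product of $G$ with the symmetry group $\ZZ/2\ZZ$ of the Dynkin diagram \cite[XXIV.1]{SGA3}, \cite[7.1.9]{Co}. Hence the same principle gives the last assertion.
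\end{proof}

\begin{thebibliography}{KMRT}

\bibitem[Au]{Au} A.~Auel, \emph{Surjectivity of the total Clifford invariant and Brauer dimension}, J.~Algebra \textbf{443} (2015), 395--421.

\bibitem[Ba]{Ba} T.~Bachmann, \emph{Some remarks on units in Grothendieck--Witt rings}, J.~Algebra \textbf{499} (2018), 229--271.

\bibitem[CF]{CF} B.~Calm\`es, J.~Fasel, \emph{Groupes classiques}, Autour des sch\'emas en groupes II, Panoramas et Synth\`eses \textbf{46} (2015), 1--133.

\bibitem[Co]{Co} B.~Conrad, \emph{Reductive group schemes}, Autour des sch\'emas en groupes I, Panoramas et Synth\`eses \textbf{42--43} (2014).

\bibitem[Fe]{Fe} D.~Ferrand, \emph{Un foncteur norme}, Bull. Soc. Math. France \textbf{126} (1998), 1--49.

\bibitem[Gi]{Gi} J.~Giraud, \emph{Cohomologie non ab\'elienne}, Grundlehren Math. Wiss. \textbf{179}, Springer, 1971.

\bibitem[GNR]{GNR} P.~Gille, E.~Neher, C.~Ruether, \emph{The Norm Functor over Schemes}, arXiv:2401.15051, version dated December 10, 2024.

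\bibitem[Kn]{Kn} M.-A.~Knus, \emph{Quadratic and Hermitian Forms over Rings}, Grundlehren Math. Wiss. \textbf{294}, Springer, 1991.

\bibitem[KMRT]{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost, J.-P.~Tignol, \emph{The Book of Involutions}, AMS Colloquium Publications \textbf{44}, 1998.

\bibitem[KO]{KO} M.-A.~Knus, M.~Ojanguren, \emph{A norm for modules and algebras}, Math.~Z. \textbf{142} (1975), 33--45.

\bibitem[Ri]{Ri} C.~Riehm, \emph{The corestriction of algebraic structures}, Invent. Math. \textbf{11} (1970), 73--98.

\bibitem[Ro]{Ro} N.~Roby, \emph{Lois polyn\^omes et lois formelles en th\'eorie des modules}, Ann. Sci. \'Ec. Norm. Sup\'er. (3) \textbf{80} (1963), 213--348.

\bibitem[Ry]{Ry} D.~Rydh, \emph{Families of zero-cycles and divided powers: II. The universal family}, part of a Ph.D. thesis, KTH, Stockholm, 2008.

\bibitem[SGA3]{SGA3} M.~Demazure, A.~Grothendieck, \emph{Sch\'emas en groupes}, Lecture Notes in Math. \textbf{151--153}, Springer, 1970.

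\end{thebibliography}
\end{document}
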